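\documentclass[pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\lp}{\ell_\parallel}

\begin{document}

\title{Local universality in the erosion of tilted landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duclut and Delamotte [Phys. Rev. E \textbf{96}, 012149 (2017)] found a line of fixed points in the erosion model of Pastor-Satorras and Rothman. They concluded that the height-height correlation function scales as $C(r)\sim r^\alpha$ with a nonuniversal $\alpha$. We study the case of physical interest, static noise in two dimensions, on the lattice and without any truncation. For every nonlinearity of degree $\gamma>1$, we prove that their exponent $\alpha=4/(\gamma+3)$ describes the total relief but not the height differences. Well below the infrared cutoff length, these differences obey a universal Gaussian law, with roughness exponent $1$, a logarithmic correction, and an explicit amplitude set by the local height. The ratio $C(r)/r^\alpha$ vanishes when the cutoff is removed. For $\gamma$ close to $1$ we determine $C(r)$ up to constant factors. We also show that high moments of the slope are dominated by rare sites.
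\end{abstract}

\maketitle

\section{Introduction}

The relief of an eroded landscape looks statistically the same over a wide range of magnifications. The usual measure of this property is the height-height correlation function
\begin{equation}
C(z)=\big\langle [h(z)-h(0)]^2\big\rangle^{1/2},
\end{equation}
which is fitted to a power $r^\alpha$ of the distance $r=|z|$. The fitted roughness exponents scatter widely. The largest ones, about $0.7$ to $0.95$, are found below a few kilometers~\cite{dodds,mark,DD}.

At these scales the ground has a mean tilt. Pastor-Satorras and Rothman therefore proposed a noisy diffusion equation in which the diffusivity along the slope depends on the height~\cite{PSR}. For static noise and a cubic nonlinearity, their one-loop renormalization group (RG) calculation gave $\alpha=5/6$ in two dimensions. Antonov and Kakin then showed that infinitely many couplings must be kept~\cite{AK}. Duclut and Delamotte followed all of them with the nonperturbative RG, at lowest order in the derivative expansion~\cite{DD}. They found numerically a line of stable fixed points, selected by the degree $\gamma$ of the nonlinearity at large height. For static noise in two dimensions, their formulas give the roughness and anisotropy exponents
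\begin{equation}
\alpha=\frac{4}{\gamma+3},\qquad \zeta=3-2\alpha .
\label{eq:exp}
\end{equation}
They concluded that the exponent of $C$ is nonuniversal, and proposed this as the origin of the scatter in the data. The static model has since been reexamined at one loop~\cite{AKL}.

These works compute the scaling dimension of $h$ and identify it with the exponent of $C$. The identification can fail, a phenomenon known as anomalous scaling~\cite{LRC}. The closest earlier work on this point is that of Bernard, Fedorenko, Le~Doussal and Rosso~\cite{BFLR}, on the one-dimensional equation with thermal noise. From simulations and a heuristic random-walk model, they found Gaussian increments with a height-dependent variance, a local exponent $1/2$ different from the global one, and multiscaling. Bernard's thesis~\cite{Bernard} notes that the work on erosion had not identified anomalous scaling, and indicates that the random-walk description can be applied to the anisotropic problem. We know of no determination of the local law for two-dimensional erosion with static noise.

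In this paper we determine that law rigorously, for the full nonlinear equation. Typical height differences have roughness exponent $1$ for every $\gamma>1$, and their limiting distribution is explicit. We also prove that $C(r)\sim r^\alpha$ fails for every $\gamma>1$. The nonuniversality found in Ref.~\cite{DD} survives in the total relief and in the amplitude of the slopes.

The proofs are self-contained, but they borrow several ideas. The picture of a surface that is locally linear, with a diffusivity frozen at the local height, appears in Ref.~\cite{BFLR} and underlies the work of Otto and Weber on uniformly parabolic equations~\cite{OW}. We use truncated test functions in the manner of Boccardo and Murat~\cite{BM}. The main difficulty is that the rescaled equation degenerates near $h=0$. To control this region we combine DiBenedetto's intrinsic scaling~\cite{DiB} with a stopping-time argument modeled on the theory of $A_\infty$ weights~\cite{CF}.

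\section{Anisotropic erosion model}

The sites $z=(x,y)$ form an $N\times N$ periodic square lattice, with $x$ along the slope and $y$ across it. We write $\delta_zf=f(\cdot+z)-f$, $\nabla_x=\delta_{e_x}$ and $\Delta_x=-\nabla_x^*\nabla_x$, and likewise for $y$. The height evolves according to
\begin{equation}
\partial_t h=\Delta_y h+\Delta_x A(h)-\ell^{-2}h+\xi ,
\label{eq:dyn}
\end{equation}
where the $\xi(z)$ are independent standard Gaussian variables that do not depend on time. In the notation of Ref.~\cite{DD}, $A(h)=\nu_\parallel h+B(h)$, and $\ell^{-2}h$ is an infrared regulator $R_k=k^2$ with $k=1/\ell$. The cutoff is removed by letting $\ell\to\infty$.

We assume that $A$ is twice continuously differentiable, that $A(0)=0$, and that for some $\gamma>1$ and $b\ge1$
\begin{equation}
b^{-1}(1+|h|)^{\gamma-1}\le A'(h)\le b(1+|h|)^{\gamma-1},\qquad
|A''(h)|\le b(1+|h|)^{\gamma-2}.
\label{eq:A}
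\end{equation}
This includes the cubic model of Ref.~\cite{PSR} at any positive coupling.

We have $\sum_z \mathrm{sgn}(u)\,\Delta_{x}f\le0$ whenever $f$ has the sign of $u$, and similarly for $\Delta_y$. Hence $\sum|h|$ stays bounded under Eq.~\eqref{eq:dyn}, and the distance $\sum|h-h'|$ between two solutions decays at least as $e^{-t/\ell^2}$. Every initial condition therefore converges to the unique solution of
\begin{equation}
(\ell^{-2}-\Delta_y)h-\Delta_xA(h)=\xi .
\label{eq:steady}
\end{equation}
From now on $h$ is this steady state. Its law is translation invariant, and its moments are finite because $\sum|h|\le\ell^2\sum|\xi|$.

We write $\langle\cdot\rangle$ for the noise average, $\|f\|_q=\langle|f|^q\rangle^{1/q}$, and $[f]_Q$ for the mean of $f$ over a set of sites $Q$. With $\alpha$ and $\zeta$ defined by Eq.~\eqref{eq:exp}, put
\[
p=\gamma+1,\qquad W=\ell^\alpha,\qquad \lp=\ell^\zeta .
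\]
These scales satisfy
\begin{equation}
W^p=\ell\lp,\qquad W^2=\ell^3/\lp,\qquad W^{\gamma-1}=(\lp/\ell)^2=(\ell/W)^4 .
\label{eq:scales}
\end{equation}
For convenience $\ell$ is a large power of two. The thermodynamic limit is taken first: $N$ is so large, given $\ell$, that Fourier sums may be replaced by integrals. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants independent of $\ell$ and $N$, and $c>0$ is such a constant. We also fix an upper bound $\Gamma\ge\gamma$.

We compare $h$ with the linear Edwards--Wilkinson surfaces~\cite{EW} driven by the same noise,
\[
v_\nu=(\ell^{-2}-\Delta_y-\nu\Delta_x)^{-1}\xi,\qquad \nu\ge1 .
\]
The associated distance and gradient energy are
\[
|z|_\nu^2=x^2/\nu+y^2,\qquad |\nabla f|_\nu^2=\nu(\nabla_xf)^2+(\nabla_yf)^2,\qquad
\DD_\nu(f)=\langle|\nabla f|_\nu^2\rangle .
\]
For any field with a translation-invariant law, the triangle and Cauchy--Schwarz inequalities give
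\begin{equation}
\langle(\delta_zf)^2\rangle\le|z|_\nu^2\,\DD_\nu(f).
\label{eq:path}
\end{equation}
Appendix~\ref{app:linear} shows that, for $|z|_\nu\le\ell$,
\begin{equation}
\langle v_\nu^2\rangle\lesssim\frac{\ell^2}{\sqrt\nu},\qquad
\DD_\nu(v_\nu)\lesssim\frac{\ln\ell}{\sqrt\nu},\qquad
\langle(\delta_zv_\nu)^2\rangle=\sigma(z,\nu)^2+O\Big(\frac{|z|_\nu^2}{\sqrt\nu}\Big),
\label{eq:linear}
\end{equation}
where
\begin{equation}
\sigma(z,\nu)^2=\frac{|z|_\nu^2}{4\pi\sqrt\nu}\,\ln\Big(2+\frac{\ell}{1+|z|_\nu}\Big).
\end{equation}

\section{Local and global roughness}

Our main result gives the law of the height differences.

\begin{theorem}\label{th:local}
Fix $0<\epsilon<1$. Let $z=(x,y)\ne0$ depend on $\ell$ in any way such that
\begin{equation}
|x|\le\ell^{\zeta-\epsilon},\qquad |y|\le\ell^{1-\epsilon}.
\label{eq:range}
\end{equation}
As $\ell\to\infty$, the variable
\[
X=\frac{h(z)-h(0)}{\sigma\big(z,A'(h(0))\big)}
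\]
converges in law to a standard Gaussian and becomes independent of $h(0)/W$. That is, for every real $t$ and every bounded continuous $F$,
\begin{equation}
\big\langle F(h(0)/W)\,(e^{itX}-e^{-t^2/2})\big\rangle\to0 .
\label{eq:clt}
\end{equation}
\end{theorem}

Across the slope, for $1\le r\le\ell^{1-\epsilon}$, the theorem reads
\begin{equation}
h(0,r)-h(0,0)\simeq\frac{r\sqrt{\ln(\ell/r)}}{\sqrt{4\pi}\,A'(h(0))^{1/4}}\;X .
\label{eq:law}
\end{equation}
The power of $r$, the logarithm, the numerical constant and the distribution are the same for all $A$. We shall see that $|h(0)|$ is of order $W$, so a typical difference is of order $r\,\ell^{\alpha-1}\sqrt{\ln(\ell/r)}$. For the cubic model this is $r\,\ell^{-1/3}\sqrt{\ln(\ell/r)}$, to be compared with $r^{2/3}$~\cite{DD} and $r^{5/6}$~\cite{PSR}.

A limit in law does not bound second moments, so rare sites could still restore $C\sim r^\alpha$. The next result excludes this.

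\begin{theorem}\label{th:C}
There is $\theta>0$, bounded below in terms of $b$ and $\Gamma$ only, such that for $1\le y\le\ell$ and $1\le x\le\lp$
\begin{equation}
C(0,y)\lesssim W\sqrt{\ln\ell}\,\Big(\frac y\ell\Big)^{\min\{1,\,\alpha+\theta\}},\qquad
C(x,0)\lesssim W\sqrt{\ln\ell}\,\Big(\frac x{\lp}\Big)^{\min\{1,\,(\alpha+\theta)/\zeta\}} .
\label{eq:upper}
\end{equation}
In the range~\eqref{eq:range},
\begin{equation}
C(z)\gtrsim W\sqrt{\ln\ell}\,\Big(\frac{|x|}{\lp}+\frac{|y|}{\ell}\Big).
\label{eq:lower}
\end{equation}
There is $\gamma_0(b)>1$ such that the two sides of Eq.~\eqref{eq:lower} are of the same order when $1<\gamma<\gamma_0(b)$.
\end{theorem}

In particular, $C(0,r)/r^\alpha$ tends to zero at least as a power of $\ell$, uniformly in $1\le r\le\ell^{1-\epsilon}$. At any fixed distance the landscape becomes flat, although its total relief diverges. Rare sites nevertheless dominate the high moments of the slope.

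\begin{theorem}\label{th:rare}
For every $q>0$, $\langle|\nabla h|^q\rangle\gtrsim\ell^{-1}(\ln\ell)^{-1-q}$.
\end{theorem}

When $q>(\gamma+3)/(\gamma-1)$, this bound exceeds the $q$th power of the typical slope $\ell^{\alpha-1}\sqrt{\ln\ell}$ by a power of $\ell$. For $\gamma>5$ that range includes $q=2$. Thus the last statement of Theorem~\ref{th:C} cannot extend to all $\gamma$.

All three proofs use the fact that little of the surface lies near the level $h=0$.

\begin{proposition}\label{pr:zero}
There is $\beta\in(0,1]$, depending only on $b$ and $\Gamma$, such that $\PP(|h(0)|\le H)\lesssim(H/W)^\beta$ for all $H\ge1$.
\end{proposition}

We prove this in Appendices~\ref{app:rect} and~\ref{app:zero}, using only Sec.~\ref{sec:rows}. Together with the bound $\|h\|_2\lesssim W$ below, it shows that $|h(0)|$ is of order $\ell^\alpha$. This is the sense in which the prediction~\eqref{eq:exp} of Ref.~\cite{DD} holds.

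\section{Energy balance}

\subsection{Averages along the slope}
\label{sec:rows}

For an integer $\lambda\ge1$, write $\delta_\lambda=\delta_{(\lambda,0)}$ and $\bar f=\lambda^{-1}\sum_{i=0}^{\lambda-1}f(\cdot+ie_x)$. The fields $g=\lambda\bar h$ and $\eta=\lambda\bar\xi$ satisfy $\nabla_xg=\delta_\lambda h$ and
\begin{equation}
(\ell^{-2}-\Delta_y)g+\nabla_x^*\,\delta_\lambda A(h)=\eta .
\label{eq:g}
\end{equation}
By Eq.~\eqref{eq:A}, $\delta_\lambda A(h)\,\delta_\lambda h\ge c|\delta_\lambda h|^p$.

\begin{lemma}\label{le:rows}
Let $\tau=\lambda/\lp\le2$ and $\nu\asymp W^{\gamma-1}$. For $f=h$ and for $f=v_\nu$,
\begin{equation}
\|f\|_2\lesssim W,\qquad \|f-\bar f\|_2\lesssim W\tau^{1/p},\qquad
\DD_\nu(\bar f)\lesssim\frac{W^2}{\ell^2\tau^2}.
\label{eq:rows}
\end{equation}
If $R$ is a rectangle of $L\times\ell$ sites with $\lp\le L\le2\lp$, then $\big\|[(1+|h|)^p]_R^{1/p}\big\|_2\lesssim W$, with a constant depending only on $b$ and $\Gamma$.
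\end{lemma}

\begin{proof}
Let $G=(\ell^{-2}-\Delta_y)^{-1}$. Multiplying Eq.~\eqref{eq:g} by $g$ and averaging gives
\[
\langle gG^{-1}g\rangle+\langle\delta_\lambda A(h)\,\delta_\lambda h\rangle
=\langle\eta g\rangle\le\langle\eta G\eta\rangle^{1/2}\langle gG^{-1}g\rangle^{1/2}.
\]
Different rows of $\eta$ are independent, so $\langle\eta G\eta\rangle=\lambda G(0,0)\lesssim\lambda\ell$. The left side is therefore $\lesssim\lambda\ell$. By Eq.~\eqref{eq:scales},
\begin{equation}
\|\delta_\lambda h\|_p\lesssim W\tau^{1/p},\qquad
\|\bar h\|_2+\ell\|\nabla_y\bar h\|_2\lesssim W\tau^{-1/2}.
\label{eq:rows2}
\end{equation}
The field $\bar h-h$ is an average of the $\delta_ih$ with $i<\lambda$, and $\nabla_x\bar h=\delta_\lambda h/\lambda$. This gives the last two bounds in Eq.~\eqref{eq:rows}, and the first follows by taking $\tau\asymp1$. For $v_\nu$ the same computation applies, with $\nu\|\delta_\lambda v_\nu\|_2^2\lesssim\lambda\ell$, that is, $\|\delta_\lambda v_\nu\|_2\lesssim W\tau^{1/2}$.

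Finally, let $m(y)$ be the mean of $h$ over row $y$ of $R$. It is a value of $\bar h$ with $\lambda=L$. By Eq.~\eqref{eq:rows2}, $\|h(x,y)-m(y)\|_p\lesssim W$ on $R$. Moreover $\max|m|\le\ell^{-1}\sum|m|+\sum|\nabla_ym|$, and the right side has $L^2$ norm $\lesssim W$. Since $p\ge2$, the last claim follows.
\end{proof}

Equations~\eqref{eq:path} and~\eqref{eq:rows} show that $h/W$ varies little over distances small compared with the cutoff:
\begin{equation}
\|\delta_zh\|_2\lesssim W\big[\tau^{1/p}+\tau^{-1}(|x|/\lp+|y|/\ell)\big].
\label{eq:cont}
\end{equation}

\subsection{Slices of height}

We now estimate the gradient within a slice of heights, by comparison with the linear surface that has the diffusivity of that slice. For $1\le H\le W$ and $H'\in\{2H,\infty\}$, let $\psi$ be the continuous odd function with $\psi'(s)=1$ for $H<|s|<H'$ and $\psi'(s)=0$ otherwise. We also write $\psi$ for the field $\psi(h)$, and set
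\[
\mathcal E(\psi)=\langle\nabla_x\psi\,\nabla_xA(h)+\nabla_y\psi\,\nabla_yh\rangle .
\]
Both products are pointwise nonnegative.

\begin{lemma}\label{le:slice}
With $\nu=H^{\gamma-1}$,
\begin{equation}
b^{-1}\DD_\nu(\psi)\le\mathcal E(\psi)\lesssim\frac{\ln\ell}{\sqrt\nu}\times
\begin{cases}1,&H'=\infty,\\ (H/W)^{\beta/4},&H'=2H.\end{cases}
\label{eq:slice}
\end{equation}
\end{lemma}

\begin{proof}
The first inequality holds because $\psi'\le1$ and $\nu\psi'\le bA'$. For the second, write $\xi=(\ell^{-2}-\Delta_y-\nu\Delta_x)v_\nu$, multiply Eq.~\eqref{eq:steady} by $\psi$, and average:
\[
\ell^{-2}\langle h\psi\rangle+\mathcal E(\psi)
=\ell^{-2}\langle v_\nu\psi\rangle
+\langle\nu\nabla_xv_\nu\nabla_x\psi+\nabla_yv_\nu\nabla_y\psi\rangle .
\]
Since $h\psi\ge0$, Young's inequality gives
\begin{equation}
\mathcal E(\psi)\le2\ell^{-2}\|v_\nu\|_2\|\psi\|_2
+b\,\big\langle|\nabla v_\nu|_\nu^2\,\mathbf 1_{\nabla\psi\ne0}\big\rangle .
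\label{eq:young}
\end{equation}
By Eq.~\eqref{eq:linear} and $W/\ell\le\nu^{-1/4}$, the first term is $\lesssim\nu^{-1/2}\|\psi\|_2/W$. As $\|\psi\|_2\le\|h\|_2\lesssim W$, this proves the case $H'=\infty$. The same argument with $\psi(s)=s$ and $\nu=1$ gives $\langle|\nabla h|^2\rangle\lesssim\ln\ell$.

If $H'=2H$, then $|\psi|\le H$, so the first term is $\lesssim\nu^{-1/2}H/W$. The event $\nabla\psi\ne0$ requires $|h|\le3\sqrt{HW}$ or $|\nabla h|\ge\sqrt{HW}$. By Proposition~\ref{pr:zero} and Chebyshev's inequality, its probability is $\lesssim(H/W)^{\beta/2}+W^{-1}\ln\ell\lesssim(H/W)^{\beta/2}$. We conclude by applying the Cauchy--Schwarz inequality to the last term of Eq.~\eqref{eq:young}, with the Gaussian bound $\langle|\nabla v_\nu|_\nu^4\rangle\le3\DD_\nu(v_\nu)^2$.
\end{proof}

\section{Universal law of the increments}

We prove Theorem~\ref{th:local}. By Lemma~\ref{le:rows} and Proposition~\ref{pr:zero}, it suffices to treat a Lipschitz function $F$ supported in $1/K\le|s|\le K$. Constants in this section may depend on $K$, $F$, $t$ and $\epsilon$, but not on the small parameters $\omega$ and $\tau$.

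Fix $a$ with $1/K\le|a|\le K$, and $0<\omega\le1/(6K)$. We study the surface where $h/W$ is within about $\omega$ of $a$. Put
\[
\nu=A'(aW),\qquad v=v_\nu,\qquad u=h-v,\qquad S=(W/\ell)^2\ln\ell .
\]
Then $S\asymp\nu^{-1/2}\ln\ell$ and $\DD_\nu(v)\lesssim S$. In the range~\eqref{eq:range} we also have $\sigma(z,\nu)^2\asymp|z|_\nu^2S$.

\subsection{Freezing the diffusivity}

Subtract the equations for $h$ and $v$. For any bounded field $\phi$ that is a translation-covariant function of the noise,
\begin{equation}
\langle\nabla\phi\cdot\mathcal J\rangle=-\ell^{-2}\langle\phi u\rangle,\qquad
\mathcal J=\big(\nabla_xA(h)-\nu\nabla_xv,\ \nabla_yu\big).
\label{eq:weak}
\end{equation}
We choose $\phi=fU$. Here $f$ is the function of $h$ that equals $1$ for $|h/W-a|\le2\omega$, vanishes for $|h/W-a|\ge3\omega$, and is linear in between. The field $U$ is $u-\bar u$ truncated to $[-\omega^3W,\omega^3W]$, where the bar denotes the average over $\lambda=\lceil\tau\lp\rceil$ sites.

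On each bond,
\begin{equation}
\nabla\phi=f_-\nabla U+U_+\nabla f,
\label{eq:leibniz}
\end{equation}
where $f_-$ is the smaller of the values of $f$ at the two ends, and $U_+$ is the value of $U$ at the other end.

Consider the second term first. Take $\psi$ as in Lemma~\ref{le:slice}, with $H=W/(2K)$ and $H'=\infty$. Since $|f'|\le\psi'/(\omega W)$, we have $|U_+\nabla f|\le\omega^2|\nabla\psi|$ on every bond. Therefore
\[
|\langle U_+\nabla f\cdot\mathcal J\rangle|
\le\omega^2\Big[\mathcal E(\psi)+\sqrt{\DD_\nu(\psi)\DD_\nu(v)}\Big]\lesssim\omega^2S,
\qquad
\langle|U_+\nabla f|_\nu^2\rangle\lesssim\omega^4S .
\]

The first term of Eq.~\eqref{eq:leibniz} vanishes unless both ends of the bond satisfy $|h/W-a|<3\omega$. On such an $x$-bond, Eq.~\eqref{eq:A} gives $\nabla_xA(h)=\tilde\nu\nabla_xh$, with $\tilde\nu\asymp\nu$ and $|\tilde\nu-\nu|\lesssim\omega\nu$. Thus
\[
\mathcal J_x=\tilde\nu\nabla_x(u-\bar u)+\tilde\nu\nabla_x\bar u+(\tilde\nu-\nu)\nabla_xv,\qquad
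\mathcal J_y=\nabla_y(u-\bar u)+\nabla_y\bar u .
\]
Truncation is monotone and $1$-Lipschitz, so $\nabla U\,\nabla(u-\bar u)\ge(\nabla U)^2$ on every bond. Young's inequality and $f_-\ge f_-^2$ give
\[
\langle f_-\nabla U\cdot\mathcal J\rangle\ge c\,\langle|f_-\nabla U|_\nu^2\rangle
-O\big(\DD_\nu(\bar u)+\omega^2\DD_\nu(v)\big).
\]
By Lemma~\ref{le:rows}, both $\DD_\nu(\bar u)$ and $\ell^{-2}|\langle\phi u\rangle|$ are $\lesssim S/(\tau^2\ln\ell)$. Inserting these estimates into Eq.~\eqref{eq:weak}, we obtain
\begin{equation}
\DD_\nu(\phi+\bar u)\lesssim S\Big(\omega^2+\frac1{\tau^2\ln\ell}\Big).
\label{eq:frozen}
\end{equation}

Let $E_a$ be the event $|h(0)/W-a|\le\omega$. On $E_a$ we have $\delta_zu(0)=\delta_z(\phi+\bar u)(0)$, unless $|\delta_zh(0)|>\omega W$, or $|u-\bar u|>\omega^3W$ at $0$ or at $z$. By Eqs.~\eqref{eq:rows} and~\eqref{eq:cont}, the probability of these exceptions vanishes when $\ell\to\infty$ and then $\tau\to0$. Equations~\eqref{eq:path} and~\eqref{eq:frozen} and Chebyshev's inequality now give
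\[
\limsup_{\ell\to\infty}\PP\big(E_a,\ |\delta_zu(0)|>\omega^{1/4}\sigma(z,\nu)\big)\lesssim\omega^{3/2}.
\]

Introduce the unit Gaussian field $Y_a=\delta_zv/\|\delta_zv\|_2$. By Eq.~\eqref{eq:linear}, $\|\delta_zv\|_2/\sigma(z,\nu)\to1$. On $E_a$ we have $\sigma(z,\nu)/\sigma(z,A'(h(0)))=1+O(\omega)$. Also $\PP(|Y_a|>\omega^{-1/2})\le3\omega^2$. Hence, for a suitable constant $K'$,
\begin{equation}
\limsup_{\ell\to\infty}\PP\big(E_a,\ |X-Y_a(0)|>K'\omega^{1/4}\big)\lesssim\omega^{3/2}.
\label{eq:XY}
\end{equation}

\subsection{Independence of the height}

Let $\Theta=e^{itY_a}-e^{-t^2/2}$. We claim that for every bounded Lipschitz function $F_a$,
\begin{equation}
\langle F_a(h/W)\,\Theta\rangle\to0 .
\label{eq:indep}
\end{equation}
The reason is that $Y_a$ decorrelates over distances on which $h/W$ is nearly constant.

Let $\varrho(j)$ be the covariance of $Y_a(0,0)$ and $Y_a(0,j)$. Its Fourier transform is nonnegative, has mean $1$, and is $\lesssim\ell/\ln\ell$ by Eq.~\eqref{eq:spectral}. Parseval's identity gives $\sum_j\varrho(j)^2\lesssim\ell/\ln\ell$. The covariance of $\Theta$ is $e^{-t^2}(e^{t^2\varrho}-1)$, which is at most $t^2|\varrho|$ in modulus. For $n=\lceil\tau'\ell\rceil$ with $\tau'>0$ fixed, it follows that
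\[
\Big\langle\Big|\frac1n\sum_{j=1}^n\Theta(0,j)\Big|^2\Big\rangle
\lesssim\frac1n\sum_{|j|<n}|\varrho(j)|\lesssim(\tau'\ln\ell)^{-1/2}\to0 .
\]
By translation invariance, we may average the left side of Eq.~\eqref{eq:indep} over these $n$ sites. By Eq.~\eqref{eq:cont}, replacing $F_a(h(0,j)/W)$ by $F_a(h(0)/W)$ causes an error that vanishes when $\ell\to\infty$ and then $\tau'\to0$. This proves Eq.~\eqref{eq:indep}.

To finish, use a Lipschitz partition of unity to write $F=\sum_aF_a$, with $O(1/\omega)$ terms supported in $|s-a|\le\omega$ and with $\sum_a|F_a|=|F|$. By Eqs.~\eqref{eq:XY} and~\eqref{eq:indep}, the upper limit of the modulus of the average in Eq.~\eqref{eq:clt} is $\lesssim\omega^{1/4}+\omega^{-1}\omega^{3/2}$. Letting $\omega\to0$ proves Theorem~\ref{th:local}.

\section{Correlation function}

\subsection{Summing the slices}

We prove Theorem~\ref{th:C}. For $z=(0,y)$ put $r=y$, and for $z=(x,0)$ put $r=x^{1/\zeta}$. Let $H_j=2^{-j}W=\rho_j^\alpha$, and choose $n\ge0$ with $r^\alpha\le H_n<2r^\alpha$. Let $\psi_0$ be the slice $(W,\infty)$, let $\psi_j$ be the slice $(H_j,2H_j)$ for $j\ge1$, and let $T$ be the truncation to $[-H_n,H_n]$. Then
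\[
h=T(h)+\sum_{j=0}^n\psi_j(h).
\]
If $|h|>2H_n$ and $\delta_zT(h)\ne0$, then $|\delta_z\psi_n|\ge H_n$. Hence $|\delta_zT(h)|\le2H_n\mathbf 1_{|h|\le2H_n}+2|\delta_z\psi_n|$.

Choose $\theta\in[\alpha\beta/16,\alpha\beta/8]$ with $\alpha+\theta\notin\{1,\zeta\}$. The diffusivity $\nu_j=H_j^{\gamma-1}$ satisfies $\nu_j^{1/2}=\rho_j^{\zeta-1}$ and $\nu_j^{-1/4}=\rho_j^{\alpha-1}$. Proposition~\ref{pr:zero}, Lemma~\ref{le:slice} and Eq.~\eqref{eq:path} give
\[
C(z)\lesssim W\Big(\frac r\ell\Big)^{\alpha+\theta}
+W\sqrt{\ln\ell}\,\sum_{j=0}^n\Big(\frac{\rho_j}\ell\Big)^{\alpha+\theta}
\Big(\frac{x}{\rho_j^{\zeta}}+\frac{y}{\rho_j}\Big).
\]
The sum is geometric, so it is dominated by the term $\rho_0=\ell$ or by the term $\rho_n\asymp r$. This is Eq.~\eqref{eq:upper}.

By Theorem~\ref{th:local}, Lemma~\ref{le:rows} and Proposition~\ref{pr:zero}, we have $|X|\ge c$ and $|h(0)|\asymp W$ with probability at least $1/2$. This gives Eq.~\eqref{eq:lower}.

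Finally, take $\Gamma=2$. Then $\theta$ is bounded below in terms of $b$ alone, while $\zeta-\alpha=3(1-\alpha)$ tends to zero as $\gamma\to1$. For $\gamma$ close enough to $1$, both exponents in Eq.~\eqref{eq:upper} therefore equal $1$. The inequality $C(z)\le C(|x|,0)+C(0,|y|)$ completes the proof.

\subsection{Rare steep bonds}

We prove Theorem~\ref{th:rare}. The first step is to show that $h$ changes sign on a given transverse bond with probability $\gtrsim1/\ell$.

Averaging Eq.~\eqref{eq:steady} gives $\langle h\rangle=0$. The Jacobian of its left side has nonpositive off-diagonal entries and column sums $\ell^{-2}$. Its inverse $\partial h(z)/\partial\xi(z')$ is therefore nonnegative and sums to $\ell^2$ over $z$. By translation invariance, its average also sums to $\ell^2$ over $z'$. For any set of sites $Q$, the Gaussian Poincar\'e inequality gives
\[
\langle[h]_Q^2\rangle\le\sum_{z'}\Big\langle\Big(\frac{\partial[h]_Q}{\partial\xi(z')}\Big)^2\Big\rangle
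\le\frac{\ell^2}{|Q|}\sum_{z'}\Big\langle\frac{\partial[h]_Q}{\partial\xi(z')}\Big\rangle=\frac{\ell^4}{|Q|}.
\]
Let $I$ be a transverse segment of $K\ell$ sites. Applying this bound to $[\bar h]_I$ and using Lemma~\ref{le:rows}, we get $\|[h]_I\|_2\lesssim W[\tau^{1/p}+(K\tau)^{-1/2}]$. If $h$ keeps its sign on $I$, then $[|h|]_I=|[h]_I|$. With Proposition~\ref{pr:zero}, this gives
\[
cW\le\langle|h|\rangle\le\|[h]_I\|_2+\|h\|_2\,\PP(h\text{ changes sign on }I)^{1/2}.
\]
For $\tau$ small and then $K$ large, the last probability is bounded below. A union bound gives $\PP\big(h(0,0)h(0,1)\le0\big)\gtrsim1/\ell$.

Now let $n=\lceil6\ln\ell\rceil$, and consider the bonds touching the sites $(0,j)$ with $1\le j\le n$. There are at most $4n$ of them. Suppose that $h(0,0)h(0,1)\le0$, and that all these bonds carry differences of at most $c_0/n$. Then $|h|\le2c_0$ at all their ends. For a small constant $c_0$, Eq.~\eqref{eq:steady} forces $|\xi(0,j)|\le1$ for all these $j$, an event of probability at most $\ell^{-2}$. So, with probability $\gtrsim1/\ell$, one of the bonds carries a larger difference. Therefore $\PP(|\nabla h|>c_0/n)\gtrsim1/(n\ell)$, which proves the theorem.

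\section{Conclusion}

With static noise in two dimensions, the erosion model has distinct global and local roughness. The total relief grows with the nonuniversal exponent of Duclut and Delamotte. Typical height differences follow the universal law~\eqref{eq:law}, and the correlation function is much smaller than $r^\alpha$ throughout the range~\eqref{eq:range}. Within this model, the exponents $\alpha$ along the line of fixed points are therefore not the exponents obtained by fitting $C$ at short distances.

Equation~\eqref{eq:law} suggests another reading of the field data. Its logarithmic slope is $1-1/[2\ln(\ell/r)]$, which runs from $0.78$ to $0.95$ as $\ell/r$ runs from $10$ to $10^4$. This is close to the reported range, but our theorem is asymptotic and we have made no comparison with measurements. A more specific prediction is that the variances of the limiting slope distributions scale as $A'(h)^{-1/2}$ across the tilt and as $A'(h)^{-3/2}$ along it.

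Some questions remain open. We have not computed $\theta$ or $\gamma_0$. For $\gamma\ge\gamma_0$ we know the law of the typical increments but have only bounds on their second moment. In particular, we have not determined the exact exponent of $C$ in the cubic model. We have also not treated thermal noise, or other infrared cutoffs such as a finite erosion time.

\appendix

\section{The linear surface}
\label{app:linear}

Let $P(k)=\ell^{-2}+4\nu\sin^2(k_x/2)+4\sin^2(k_y/2)$ on $[-\pi,\pi]^2$, and let $\kappa=(\sqrt\nu\,k_x,k_y)$. Then $P\asymp\ell^{-2}+|\kappa|^2$. Integrating over $k_x$ gives, for $j=1,2$,
\[
\int dk_x\,P^{-j}\lesssim\nu^{-1/2}(\ell^{-2}+k_y^2)^{1/2-j}.
\]
The first two bounds in Eq.~\eqref{eq:linear} follow, since $\langle v_\nu^2\rangle$ is the mean of $P^{-2}$ and $\DD_\nu(v_\nu)$ is at most the mean of $P^{-1}$. Because $2-2\cos(k\cdot z)\le|\kappa|^2|z|_\nu^2$, we also have, for every $k_y$,
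\begin{equation}
\int\frac{dk_x}{2\pi}\,\frac{2-2\cos(k\cdot z)}{P^2}\lesssim\frac{\ell\,|z|_\nu^2}{\sqrt\nu}.
\label{eq:spectral}
\end{equation}

The variance $\langle(\delta_zv_\nu)^2\rangle$ is the integral of the left side over $dk_y/2\pi$. Put $\kappa_0=1/(1+|z|_\nu)$. In the disk $|\kappa|\le\kappa_0$, replace the numerator by $(k\cdot z)^2$ and $P$ by $\ell^{-2}+|\kappa|^2$. The error is $O(|z|_\nu^2/\sqrt\nu)$, and the main term is
\[
\frac{|z|_\nu^2}{4\pi\sqrt\nu}\int_0^{\kappa_0}\frac{s^3\,ds}{(\ell^{-2}+s^2)^2}
=\sigma(z,\nu)^2+O\big(|z|_\nu^2/\sqrt\nu\big).
\]
The exterior of the disk also contributes $O(|z|_\nu^2/\sqrt\nu)$. To see this, bound the numerator by $4$ if $|z|_\nu\ge1$. Otherwise bound it by $|\kappa|^2|z|_\nu^2$ and use $|k_y|\le\pi$.

\section{Estimates on a rectangle}
\label{app:rect}

In this appendix the noise is fixed. Here and in Appendix~\ref{app:zero}, constants depend on $A$ only through $b$ and $\Gamma$.

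Let $w=(1+|h|)^p$. For a rectangle $Q$ with $L$ sites along $x$ and $r$ sites along $y$, define
\[
M_Q=[w]_Q,\qquad H_Q=M_Q^{1/p}\ge1,\qquad s_Q=r^2H_Q^{\gamma-1}/L^2 .
\]
The number $s_Q$ compares the rates of diffusion across $Q$ in the two directions. We write $jQ$ for the concentric rectangle with sides multiplied by $j$. In the rest of this appendix, $L$ and $r$ are powers of two with $8\le r\le\min(L,\ell)$.

\subsection{A lower bound forced by the noise}

Let $0\le\varphi\le1$ equal $1$ on $\frac12Q$ and vanish outside $Q$ and on its outermost sites, with $|\Delta_x\varphi|\lesssim L^{-2}$ and $|\Delta_y\varphi|\lesssim r^{-2}$. Put $Z_Q=|Q|^{-1/2}\sum\varphi\xi$. Summing Eq.~\eqref{eq:steady} against $\varphi$ gives
\[
|Z_Q|\lesssim|Q|^{1/2}\big(H_Q/r^2+H_Q^\gamma/L^2\big)=(1+s_Q)H_QL^{1/2}r^{-3/2}.
\]
Consequently
\begin{equation}
H_Q^2\ge cZ_Q^2\,r^3/L\quad\text{if }s_Q\le8,\qquad
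M_Q\ge cZ_Q^2\,|Q|\quad\text{if }1\le s_Q\le8 .
\label{eq:floor}
\end{equation}

\subsection{Regularity}

Let $0\le\chi\le1$ equal $1$ on $3Q$ and vanish outside $4Q$, with $|\nabla_x\chi|\lesssim1/L$ and $|\nabla_y\chi|\lesssim1/r$. For each power of two $\lambda\le L/4$, take $g$ and $\eta$ as in Eq.~\eqref{eq:g}. On $5Q$ define
\[
B_\lambda(x,y)=\sum_{y'\le y}(\chi\eta)(x,y'),\qquad
\mathcal N_Q=\sum_\lambda\Big(\frac\lambda L\Big)^{1/2}\frac{[B_\lambda^2]_{5Q}}{\lambda r}.
\]
A given $\xi(z)$ enters $B_\lambda$ at no more than $5\lambda r$ sites, with coefficients in $[0,1]$. Hence $\mathcal N_Q$ is a nonnegative quadratic form in $\xi$, whose matrix entries are $O(1/|Q|)$ and vanish outside $5Q\times5Q$.

Given a constant $K$, we call $Q$ \emph{good} if
\begin{equation}
1\le s_Q\le8,\qquad M_{5Q}\le KM_Q,\qquad |Q|\le KM_Q,\qquad \mathcal N_Q\le K .
\label{eq:good}
\end{equation}
For $2^i\le r$, divide $Q$ into $4^i$ cells of size $2^{-i}L\times2^{-i}r$. Let $w_i$ be the function obtained by averaging $w$ over each cell.

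\begin{lemma}\label{le:reg}
If $Q$ is good, then $[|w-w_i|]_Q\lesssim2^{-\mu i}M_Q$, where $\mu=1/(12p)$ and the constant depends on $K$.
\end{lemma}

\begin{proof}
We omit the subscript $Q$, and assume $i\ge2$, the other cases being trivial. Multiply Eq.~\eqref{eq:g} by $\chi^2g$, sum by parts, and drop the nonnegative term in $\ell^{-2}$:
\begin{align*}
\sum[\nabla_y(\chi g)]^2+\sum\chi^2\,\delta_\lambda A(h)\,\delta_\lambda h
\le{}&\sum g\,g(\cdot+e_y)(\nabla_y\chi)^2
-\sum\delta_\lambda A(h)\,g(\cdot+e_x)\nabla_x(\chi^2)\\
&-\sum_{5Q}B_\lambda\nabla_y(\chi g).
\end{align*}
Only values of $h$ in $5Q$ occur. By H\"older's inequality and $s\ge1$, the first two terms on the right are $\lesssim|Q|(\lambda^2H^2/r^2+\lambda H^p/L)\lesssim|Q|M\lambda/L$. For the third, use Young's inequality and $[B_\lambda^2]_{5Q}\le K|Q|(\lambda/L)^{1/2}\le K^2M(\lambda/L)^{1/2}$. We obtain
\begin{equation}
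\sum[\nabla_y(\chi g)]^2+\sum_{3Q}|\delta_\lambda h|^p\lesssim|Q|M(\lambda/L)^{1/2}.
\label{eq:cacc}
\end{equation}
Expanding an integer $0\le d<L/2$ in base two then gives
\begin{equation}
[|\delta_dh|^p]_Q^{1/p}\lesssim H(d/L)^{1/(2p)}.
\label{eq:xreg}
\end{equation}

For the transverse direction, take $\lambda=2^{-\lceil i/6\rceil-1}L$ and $\tilde h=\lambda^{-2}\sum_{j=0}^{\lambda-1}g(\cdot+je_x)$. This is an average of shifts of $h$ by less than $2\lambda$, so Eq.~\eqref{eq:xreg} gives $[|h-\tilde h|^p]_Q^{1/p}\lesssim2^{-\mu i}H$. Consider two sites of one cell with the same $x$. By the Cauchy--Schwarz inequality and Eq.~\eqref{eq:cacc}, their values of $\tilde h$ differ by at most a constant times
\[
\lambda^{-2}(\lambda2^{-i}r)^{1/2}(|Q|M)^{1/2}\lesssim H(L/\lambda)^{3/2}2^{-i/2}\lesssim2^{-i/4}H .
\]
Here we used $s\le8$ in the form $|Q|M\le8H^2L^3/r$.

Now pick a cell uniformly, and two independent uniform sites $z=(x,y)$ and $z'=(x',y')$ in it. Passing through $(x',y)$, the preceding bounds show that $h(z)-h(z')$ has $L^p$ norm $\lesssim2^{-\mu i}H$. Since $|w(z)-w(z')|\le p|h(z)-h(z')|\,[w(z)^{\gamma/p}+w(z')^{\gamma/p}]$, the inequalities of H\"older and Jensen give the lemma.
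\end{proof}

\section{The area near the level $h=0$}
\label{app:zero}

We prove Proposition~\ref{pr:zero} by zooming in on a random site. Many of the rectangles met along the way are good. At each good rectangle, there is a fixed chance that the mean height never again drops by a large factor.

\subsection{The zoom}

Let $R$ have sides $L_0\times\ell$, where $L_0\in[\lp,2\lp)$ is a power of two. Choose $z$ uniformly in $R$, independently of $\xi$, so that $h(z)$ has the law of $h(0)$. An $x$-cut or a $y$-cut halves the corresponding side of a rectangle and keeps the half that contains $z$. A cut at most doubles $M_Q$. Hence an $x$-cut multiplies $s_Q$ by at most $8$, and a $y$-cut multiplies it by at most $1/2$.

Starting from $R$, make $x$-cuts as long as $s_Q<1$, and call the result $Q_0$. For $j<J=\log_2\ell$, obtain $Q_{j+1}$ from $Q_j$ by one $y$-cut, followed by $x$-cuts as long as $s_Q<1$. Since $s_Q<1$ implies $L>r$, each stage terminates and $L\ge r$ always holds. Finally put $Q_{J+1}=\{z\}$.

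Write $M_j$ and $s_j$ for the quantities attached to $Q_j$. For fixed $\xi$, the possible rectangles $Q_j$ form nested partitions of $R$. So $M_j=\EE[w(z)\,|\,\mathcal F_j]$ is a martingale for $\mathcal F_j=\sigma(\xi,Q_j)$. For $j<J$,
\[
1\le s_{j+1}\le\max(8,s_j/2).
\]
Once $s_j\le8$, this bound persists, and any four consecutive stages contain an $x$-cut.

Let $n\le J/4$ be larger than a suitable constant. We shall show that
\begin{equation}
\PP\big(w(z)\le2^{-14n}W^p\big)\lesssim e^{-cn}.
\label{eq:goal}
\end{equation}
The proposition follows by taking $n=\lfloor\frac p{16}\log_2(W/2H)\rfloor$, which is at most $J/4$ because $W^p\le\ell^4$. When this $n$ is below the constant, the proposition is trivial.

\subsection{Many rectangles are good}

Let $m=\lfloor n/32\rfloor$. We claim that, for a large enough constant $K$, the following holds outside an event of probability $\lesssim e^{-cn}$:
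\begin{equation}
M_j\ge c\,2^{-13n}W^p\ \text{ for }n\le j\le2n,\quad
\text{and at least $m/5$ of these $Q_j$ are good.}
\label{eq:many}
\end{equation}
Each event discarded below has exponentially small probability.

\emph{Initial size.} By Lemma~\ref{le:rows} and Chebyshev's inequality, we may assume $M_R\le2^nW^p$. Then $s_R\le2^n$, so $1\le s_j\le8$ for $n\le j\le J$.

\emph{Number of cuts.} Given $z$, there are $O(n^2)$ rectangles with $L\ge r$ that can be reached by at most $2n$ $y$-cuts and $9n$ $x$-cuts. Each $Z_Q$ is Gaussian with variance at least $1/4$. We may thus assume $|Z_Q|\ge2^{-n}$ for all of them.

Suppose that a $(9n+1)$th $x$-cut is made before $Q_{2n}$ is reached. The rectangle being cut has $s_Q<1$, $L=2^{-9n}L_0$ and $r\ge2^{-2n}\ell$. Equation~\eqref{eq:floor} gives $H_Q^2\ge c2^nW^2\ge W^2$, and so $s_Q\ge2^{14n-2}$, a contradiction. Therefore $Q_{2n}$ is reached within $11n$ cuts. The second part of Eq.~\eqref{eq:floor} now gives the lower bound in Eq.~\eqref{eq:many}.

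It remains to find good rectangles among $Q^a=Q_{n+32a}$, $1\le a\le m$. We show that each of four conditions fails for at most $m/5$ values of $a$.

(i) \emph{The sum of $w$ over $Q^{a-1}$ is at most $K$ times its sum over $Q^a$.} The sum $|Q_j|M_j$ decreases with $j$. By the bounds above, it decreases by a total factor $\lesssim2^{25n}$ between $R$ and $Q_{2n}$. For large $K$, there are thus at most $m/5$ failures.

(ii) \emph{$5Q^a\subset Q^{a-1}$.} Between these two rectangles there are at least eight cuts in each direction. Given $\xi$ and the past, each cut keeps either half with probability $1/2$. In each direction, the first eight cuts select one of $256$ subintervals uniformly. The inclusion holds unless one of the four outermost is selected in some direction. The conditional probability of failure is thus at most $1/32$. By the Azuma--Hoeffding inequality, more than $m/5$ failures have exponentially small probability.

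For the last two conditions, fix $z$. The sequence $(Q^a)$ is determined by the directions of the cuts, so there are at most $2^{11n+1}$ candidates. It suffices to show that each fixed candidate has too many failures with probability at most $2^{-12n}$.

(iii) \emph{$|Z_{Q^a}|\ge c_1$.} Reveal the noise from the smallest rectangle outward. Given the noise in the next smaller rectangle, which lies in one half of $Q^a$, the variable $Z_{Q^a}$ has variance at least $1/8$. So $m/5$ or more failures have probability at most $2^m(3c_1)^{m/5}$. This is at most $2^{-12n}$ for a small constant $c_1$.

(iv) \emph{$\mathcal N_{Q^a}\le K$.} Write $\sum_a\mathcal N_{Q^a}=\xi\cdot T\xi$. The matrix $T$ is positive semidefinite and has trace $\lesssim n$. Let $e_a$ be the indicator of $5Q^a$, normalized to unit Euclidean length. For every vector $f$ we have $f\cdot Tf\lesssim\sum_a(e_a\cdot|f|)^2$. Since $e_a\cdot e_{a'}\le2^{-|a-a'|/2}$, the norm of $T$ is bounded by a constant $K_1$. Diagonalizing $T$ gives
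\[
\big\langle e^{\xi\cdot T\xi/(4K_1)}\big\rangle\le e^{\mathrm{tr}\,T/(2K_1)}.
\]
Hence $\PP(\xi\cdot T\xi\ge Km/5)\le2^{-12n}$ for large $K$.

At least $m/5$ indices satisfy all four conditions. Conditions (i) and (ii) give $M_{5Q}\le KM_Q$. Condition (iii) and Eq.~\eqref{eq:floor} give $|Q|\le KM_Q$ for large $K$. This proves Eq.~\eqref{eq:many}.

\subsection{Escape from a good rectangle}

Condition on $\mathcal F_j$, where $j\le2n$ and $Q_j$ is good. Its short side is at least $2^{2n}$. By Lemma~\ref{le:reg}, there is a constant $i_0$ with $[|w-w_{i_0}|]_{Q_j}\le M_j/4$. Since $w_{i_0}\le4^{i_0}M_j$, the mean of $\min(w,4^{i_0}M_j)$ is at least $3M_j/4$. Therefore
\[
\PP\big(w(z)\ge M_j/2\,\big|\,\mathcal F_j\big)\ge4^{-i_0-1}\equiv2\varepsilon_0 .
\]
Define the drop time $D$ as the first $k\in(j,J+1]$ such that
\[
M_k\le t_k\equiv\frac{\varepsilon_0M_j}{4}\Big(1+\frac1{k-j+1}\Big),
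\]
with $D=\infty$ if there is none. By Markov's inequality at time $D$, the event $\{D<\infty,\ w(z)\ge M_j/2\}$ has conditional probability at most $\varepsilon_0$. Hence $\PP(D=\infty\,|\,\mathcal F_j)\ge\varepsilon_0$.

Late drops are unlikely. For $j\le k\le J$ and $i=\lfloor(k-j)/4\rfloor$, the rectangle $Q_k$ lies in a single cell on which $w_i$ is constant. Thus
\[
\EE\big[|M_{k+1}-M_k|\,\big|\,\mathcal F_j\big]\le2[|w-w_i|]_{Q_j}\lesssim2^{-\mu(k-j)/4}M_j .
\]
The event $D=k+1$ requires $M_k-M_{k+1}\ge t_k-t_{k+1}$. Its conditional probability is therefore $\lesssim(k-j+2)^22^{-\mu(k-j)/4}$. Combining this exponential tail with the bound on $\PP(D=\infty\,|\,\mathcal F_j)$, we find a constant $c_2>0$ such that
\begin{equation}
\EE\big[e^{c_2(D-j)}\mathbf 1_{D<\infty}\,\big|\,\mathcal F_j\big]\le1 .
\label{eq:epoch}
\end{equation}

Let $j_1$ be the first index in $[n,2n]$ whose rectangle is good, and let $D_1$ be its drop time. Let $j_2$ be the first good index in $[D_1,2n]$, with drop time $D_2$, and continue in this way as long as possible. By Eq.~\eqref{eq:epoch} and successive conditioning, the product
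\[
\Pi=\prod_a e^{c_2(D_a-j_a)}\mathbf 1_{D_a<\infty}
\]
has expectation at most $1$.

Suppose that Eq.~\eqref{eq:many} holds and that $w(z)\le2^{-14n}W^p$. Then $M_{J+1}=w(z)$ lies below every threshold, so all the $D_a$ are finite. The intervals $[j_a,D_a)$ cover all good indices in $[n,2n]$, and so $\Pi\ge e^{c_2m/5}$. By Markov's inequality, this has probability at most $e^{-c_2m/5}$. This proves Eq.~\eqref{eq:goal}, and with it Proposition~\ref{pr:zero}.

\end{document}
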